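# Two-loop decays of scalars into photons and gluons in general models, with exact mass dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

We present the two-loop Yukawa and scalar corrections to the decay of a neutral scalar into two photons or two gluons in a general renormalizable model. The scalar mass and all internal masses are kept exactly, and arbitrary mixing and CP violation are allowed. All diagrams without an internal vector boson reduce to one-loop functions and six universal two-loop functions. Each of the six is an explicitly $\overline{\rm MS}$-renormalized integral of dimension at most three, whose integrand contains nothing beyond dilogarithms. This takes the model-independent treatment of these decays, as used in FlexibleDecay, beyond leading order in the new couplings, without a heavy-mass expansion. We check the result analytically at zero and nonzero momentum and extract a pseudoscalar correction that the low-energy theorem misses entirely.

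## 1. Introduction

The decays $\Phi\to\gamma\gamma$ and $\Phi\to gg$ start at one loop and are therefore sensitive to physics beyond the Standard Model (BSM). FlexibleDecay [1] computes them for a broad class of models. It includes higher-order QCD effects but treats the BSM interactions at leading order. The generic calculation of Ref. [2] is likewise limited to one loop. Large Yukawa or scalar couplings call for the next order, which for these channels means two loops.

The existing two-loop results fall into three groups.

- Gluon exchange is known with exact masses for coloured fermions and scalars [3].
- Other corrections have been obtained numerically, with exact masses, in individual models. These include the Standard Model [4], the singlet and two-doublet extensions [5], and supersymmetric QCD [6].
- Analytic results for extended scalar sectors [7] use the low-energy theorem [8]. It sets the mass of $\Phi$ to zero and so does not apply to heavy Higgs bosons.

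For general models, two-loop results exist for the effective potential and the scalar self-energies [9], and for scalar three- and four-point functions at zero momentum [10]. We know of no generic two-loop result for these decays at physical momentum.

Here we derive one, for all diagrams without internal vector bosons. Together with Ref. [3], it gives the two-loop diphoton amplitude of any model with massive scalars and fermions in the limit of vanishing electroweak gauge couplings.

Our tools are worldline Green functions on graphs [11], their use for dressed fermion lines [12], and the simplification of fermion propagators in a self-dual field [13]. Dunne and Schubert applied this simplification to two-loop QED in constant fields [14]. What is new is the general amplitude, its reduction to six functions, and their finite representation.

Section 2 states the result and Section 3 treats renormalization. Section 4 derives the amplitude, and Section 5 compares it with known results. Limitations are listed in Section 6, and Section 7 concludes.

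## 2. Quick start guide

### 2.1 Model and form factor

In terms of mass and charge eigenstates, the Euclidean Lagrangian is

$$
\begin{aligned}
\mathcal L={}&\tfrac12\phi_{\bar i}(-D^2+m_i^2)\phi_i+\tfrac12\bar\Psi_I(\not{D}+m_I)\Psi_I\\
&+\tfrac1{3!}\lambda_{ijk}\phi_i\phi_j\phi_k+\tfrac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l+\tfrac12\,y^{k\chi}_{IJ}\,\phi_k\bar\Psi_IP_\chi\Psi_J .
\end{aligned}\tag{1}
$$

Here $P_\chi$ with $\chi=\pm$ are the chiral projectors. Indices run over particles and antiparticles separately, and $\bar i$ is the antiparticle of $i$. All masses are positive, so any phases reside in the couplings.

We write $D=\partial-iqA$. For photons $q=eQ$. For gluons we take $A$ along $T^3$, so that $q$ is $g_3$ times the eigenvalue of $T^3$. This suffices because the amplitude is proportional to $\delta^{ab}$.

A scalar decays only into equal helicities. For the helicity with $\gamma^{\mu\nu}F_{\mu\nu}P_+=0$, gauge invariance fixes the one-particle irreducible vertex of a neutral scalar $\phi_h$ with squared momentum $s$ to be

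$$
\phi_h\,\mathcal C^+_h(s)\,F_{\mu\nu}F_{\mu\nu},\qquad \mathcal C_h^+=\kappa\,\mathcal C^{(1)}+\kappa^2\,\mathcal C^{(2)},\qquad \kappa=\frac1{16\pi^2}.
$$

The form factor $\mathcal C_h^-$ of the other helicity follows by exchanging the two chiralities in all Yukawa couplings. The width is

$$
\Gamma=\frac{n\,m_\Phi^3}{8\pi}\left(|\mathcal C^+|^2+|\mathcal C^-|^2\right),
$$

with $n=1$ for photons and $n=8$ for gluons.

Let $\int_\triangle$ denote the integral over $u,v\ge0$ with $u+v\le1$. The one-loop functions are

$$
g(m^2)=\int_\triangle\frac{2}{m^2-suv},\qquad f(m^2)=-\int_\triangle\frac{2uv}{m^2-suv}=\frac{1-m^2g(m^2)}{s}.
$$

In terms of them,

$$
\mathcal C^{(1)}=\tfrac12\lambda_{hi\bar i}\,q_i^2f(m_i^2)-\tfrac12q_I^2m_I\left[2(y^{h+}_{II}+y^{h-}_{II})f(m_I^2)+y^{h-}_{II}\,g(m_I^2)\right].\tag{2}
$$

### 2.2 Loop functions

All six functions are defined on one graph with vertices $0,x,y$. The scalar $\phi_h$ is attached at $0$. The oriented edges are

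$$
1:\ 0\to x,\qquad 3\text{ and }4:\ x\to y,\qquad 2:\ y\to0 .
$$

Edge $e$ has mass $m_e$, proper time $t_e$ and charge $q_e$, with $q_1=q_2=q_3+q_4$. Define

$$
z_3=\frac{t_4}{t_3+t_4},\quad z_4=1-z_3,\quad r=z_3t_3,\quad L=t_1+t_2+r,
$$

$$
U=(t_3+t_4)L,\qquad M^2=\sum_et_em_e^2 .
$$

A point $P$ lies at a fraction $u\in[0,1]$ along its edge. We assign to it the coordinate $X=ut_1$ on edge 1, $X=t_1+ur$ on edges 3 and 4, and $X=t_1+r+ut_2$ on edge 2. For two points on edges $e$ and $e'$ let

$$
G(P,P')=\frac{X_<(L-X_>)}{L}+c_{ee'}\,u_<(1-u_>).\tag{3}
$$

The subscripts $<$ and $>$ denote the smaller and the larger value. The coefficient is $c_{ee'}=\delta_{ee'}t_e-r$ if $e,e'\in\{3,4\}$, and zero otherwise.

Let $d\sigma=q_et_e\,du$ on edges 1, 2, 3 and $d\sigma=0$ on edge 4. The kernels are

$$
N_T=\sum_{e,e'}q_eq_{e'}\int_0^1\!du\int_0^1\!du'\;\partial_uG\,\partial_{u'}G\;e^{sG},\qquad N_\Sigma=\iint d\sigma\,d\sigma'\,e^{sG},\tag{4}
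$$

$$
N_V=\iint d\sigma\,d\sigma'\left[s\,\alpha(P_{\rm late})\,\beta(P_{\rm early})-2K\right]e^{sG}-2\iint d\sigma\,d\omega'\,e^{sG}.\tag{5}
$$

The kernel $N_{\Sigma'}$ is $N_\Sigma$ with $d\sigma$ replaced by $q_3t_3\,du$ on edge 3, $-q_4t_4\,du$ on edge 4, and zero elsewhere.

Eq. (5) is needed for $V=0$ and $V=x$. The labels "early" and "late" refer to the order along the loop $(1,3,2)$ when it is started at $V$.

For $V=0$,

$$
\alpha=1-\frac XL,\qquad \beta=-\frac XL,\qquad K=\frac1L,\qquad d\omega=-\frac{q_e\,dX}{L}\ \text{ on each edge }e.\tag{6}
$$

For $V=x$,

$$
\beta=\begin{cases}-X/L&\text{on edge 1},\\ 1-X/L&\text{on the other edges},\end{cases}
\qquad
\alpha=z_3\beta+\begin{cases}z_4(1-u)&\text{on edge 3},\\ -z_3(1-u)&\text{on edge 4},\\ 0&\text{on edges 1, 2},\end{cases}
$$

$$
K=\frac{z_3}{L},\qquad d\omega=\frac{t_2}{L}\Big(q_3z_4\,du\big|_{3}-q_4z_3\,du\big|_{4}\Big)-\frac{q_1z_3t_1+q_3(L-t_1)}{L}\,\delta_x ,\tag{7}
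$$

where $\delta_x$ is the unit point mass at $x$.

Let $\mathcal R[N]$ be the integral $\int\prod dt_e\,U^{-2}e^{-M^2}N$ with the subtractions written out in Eq. (12). The six functions are

$$
\begin{gathered}
T=\mathcal R[N_T],\qquad S_2=\mathcal R\big[N_T|_{t_1=0}\big],\qquad \Sigma=\mathcal R[N_\Sigma],\qquad \Sigma'=\mathcal R[N_{\Sigma'}],\\
Z_0=\mathcal R[N_0]+\tfrac12q_3^2\,g(m_3^2),\qquad Z_x=\mathcal R[N_x].
\end{gathered}\tag{8}
$$

The sunset function $S_2$ is integrated over $t_2,t_3,t_4$ only, and $S_1$ is $S_2$ with $m_2\to m_1$. We also need the figure-eight function

$$
\begin{aligned}
E_e={}&q_1^2\,m_e^2\Big(\ln\frac{m_e^2}{\mu^2}-1\Big)\frac{f(m_2^2)-f(m_1^2)}{m_1^2-m_2^2}\\
&-q_e^2f(m_e^2)\int_0^1\!du\,\ln\frac{um_1^2+(1-u)m_2^2-u(1-u)s}{\mu^2}.
\end{aligned}\tag{9}
$$

### 2.3 The result

**Theorem.**

(i) The $\overline{\rm MS}$-renormalized sum of all one-particle irreducible two-loop diagrams without internal vector bosons is

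$$
\begin{aligned}
\mathcal C^{(2)}={}&\tfrac14\lambda_{h\bar ij}\lambda_{i\bar k\bar l}\lambda_{\bar jkl}\,T(i,j,k,l)-\tfrac16\lambda_{hj\bar k\bar l}\lambda_{\bar jkl}\,S_2(j,k,l)-\tfrac14\lambda_{h\bar ij}\lambda_{i\bar jk\bar k}\,E_3(i,j,k)\\
&-\tfrac12\,y^{h\chi_0}_{IJ}\,y^{l\chi_y}_{JK}\,y^{\bar l\chi_x}_{KI}\,H_{\chi_0\chi_x\chi_y}(I,J,K,l)\\
&-\tfrac14\,\lambda_{h\bar ij}\,y^{i\chi_x}_{KL}\,y^{\bar j\chi_y}_{LK}\,H'_{\chi_x\chi_y}(i,j,K,\bar L).
\end{aligned}\tag{10}
$$

The arguments list the particles on the edges in numerical order. With the abbreviations

$$
T_0=(m_1^2+m_2^2-s)T-S_1-S_2,\qquad T_x=(m_1^2+m_3^2-m_4^2)T-S_2+E_3-E_4,
$$

the fermionic functions are

$$
\begin{aligned}
H_{+++}&=2m_1m_2m_3T, & H_{---}&=m_1m_2m_3(2T+\Sigma),\\
H_{-++}&=m_3T_0, & H_{+--}&=m_3(T_0+Z_0),\\
H_{+-+}&=m_2T_x, & H_{-+-}&=m_2(T_x+Z_x),\\
H'_{++}&=2m_3m_4T, & H'_{--}&=m_3m_4(2T+\Sigma'),\\
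H'_{-+}&=(m_3^2+m_4^2-m_1^2)T+S_2-E_3-E_4 .
\end{aligned}\tag{11}
$$

The remaining functions $H_{++-}$, $H_{--+}$ and $H'_{+-}$ follow from $H_{+-+}$, $H_{-+-}$ and $H'_{-+}$ by $m_1\leftrightarrow m_2$.

(ii) Let $\sqrt{s_0}$ be the smallest total mass of a cut that separates vertex $0$ from both gauge bosons, for any placement of these on charged edges. After integration over the overall scale of the $t_e$, the integrals (8) converge absolutely and are analytic for $s\notin[s_0,\infty)$. Above threshold the amplitude is their boundary value at $s+i0$.

(iii) Each function in (8) is an integral of dimension at most three over algebraic functions, logarithms and dilogarithms.

## 3. Renormalization scheme

### 3.1 Subtractions

Section 4 shows that in $d=4-2\epsilon$ dimensions each unrenormalized function equals

$$
(\mu^2e^{\gamma_E})^{2\epsilon}\int\prod dt_e\;U^{-d/2}\,e^{-M^2}N ,
$$

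with $2K$ replaced by $dK/2$ in Eq. (5). There is no overall divergence, since the operator $\phi F^2$ has dimension five.

The quantities $G,\alpha,\beta,K$ are polynomials divided by $U$. At fixed overall scale they can therefore be singular only where $U=0$. This happens when one of the loops $\gamma=(34),(123),(124)$ shrinks, and these three regions are disjoint.

Let $\ell_\gamma$ be the sum of the $t_e$ in $\gamma$ and $\bar\ell_\gamma$ the sum of the others. Then $U\simeq\ell_\gamma\bar\ell_\gamma$ as $\ell_\gamma\to0$. The measure behaves as $d\ell_\gamma/\ell_\gamma$ for a loop with two edges and as $d\ell_\gamma$ for a loop with three.

The quantities $G$, $\alpha$, $\beta$ and $\int|d\omega|$ stay bounded. On a shrinking edge, $\partial_uG$ and $d\sigma$ are $O(\ell_\gamma)$. Only $K$ can grow like $1/\ell_\gamma$, and it does so in two cases:

- For $\gamma=(123)$, the growth is compensated by $d\sigma\,d\sigma'$.
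- For $\gamma=(124)$ and $V=0$, it produces a logarithmic divergence.

All divergences are thus logarithmic. Define

$$
w(t)=-2t^2\int_\triangle uv\,e^{stuv},\qquad \tilde w(t)=2t^2\int_\triangle e^{stuv},\qquad a=t_1+t_2 .
$$

The integrals of $w$ and $\tilde w$ with the measure $dt\,t^{-2}e^{-tm^2}$ are $f$ and $g$. The leading terms $N_\gamma$ of the kernels in the divergent regions are:

| Function | Loop $\gamma$ | $N_\gamma$ |
|---|---|---|
| $T$ | $(34)$ | $q_1^2\,w(a)$ |
| $S_2$ | the loop without edge $e$, for $e=2,3,4$ | $q_e^2\,w(t_e)$ |
| $\Sigma$ | $(34)$ | $q_1^2\,\tilde w(a)$ |
| $\Sigma'$ | none | none |
| $Z_0$ | $(34)$ | $s\,q_1^2\,w(a)$ |
| $Z_0$ | $(124)$ | $-2q_3^2\,\tilde w(t_3)/\ell_\gamma$ |
| $Z_x$ | $(34)$ | $-s\,z_3\,q_1^2\,w(a)$ |

The last entry is derived in Appendix A. The others follow directly from Eqs. (3)–(6). We define

$$
\mathcal R[N]=\int\prod dt_e\left[\frac{N\,e^{-M^2}}{U^2}-\sum_\gamma\frac{N_\gamma}{\ell_\gamma^2\,\bar\ell_\gamma^{\,2}}\exp\Big(-\mu^2\ell_\gamma-\sum_{e\notin\gamma}t_em_e^2\Big)\right].\tag{12}
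$$

In each divergent region the bracket is smaller than its first term by a factor $O(\ell_\gamma)$. The subtraction terms have no other singularities, because the one-loop graph left after shrinking $\gamma$ is convergent. Hence the integral converges at all shrinking loops.

### 3.2 Equivalence to $\overline{\rm MS}$

Add and subtract the $d$-dimensional version of each subtraction term. Such a term factorizes into an integral over the loop $\gamma$ and the reduced one-loop graph. The scale integral of the first factor is

$$
(\mu^2e^{\gamma_E})^\epsilon\int_0^\infty d\ell\;\ell^{\epsilon-1}e^{-\mu^2\ell}=\frac1\epsilon+O(\epsilon).
$$

The counterterm diagram is minus the pole of the first factor, times the same reduced graph. Since the reduced graph is finite, the two cancel as $\epsilon\to0$.

There is one exception. For $Z_0$ and $\gamma=(124)$, the factor $d/2$ that multiplies $K$ belongs to the subloop itself. The subloop then equals

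$$
-\frac d2\cdot\frac1{2\epsilon}=-\frac1\epsilon+\frac12 ,
$$

and the remainder is the term $\frac12q_3^2g(m_3^2)$ in Eq. (8). For $\gamma=(34)$ the factor $d/2$ belongs to the reduced graph and appears equally in the counterterm diagram.

Minimal subtraction is linear and respects the cancellation of a propagator by its inverse [15]. It therefore commutes with the $d$-dimensional identities of Section 4.3, and the functions in Eq. (11) can be renormalized separately.

### 3.3 Physical amplitude

We expand around the minimum of the loop-corrected potential, so tadpoles cancel. The decay amplitude is

$$
\sum_h(\delta_{\Phi h}+\zeta_{\Phi h})\,\mathcal C_h^\pm(m_\Phi^2),
$$

where $\zeta$ contains the usual one-loop residue and mixing factors of the external scalar.

Ref. [1] defines the Standard Model-like parameters in a decoupling scheme. If $p^{\overline{\rm MS}}=p+\Delta p$ for such a Lagrangian parameter $p$, one adds $\kappa\,\Delta p\;\partial\mathcal C^{(1)}/\partial p$.

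## 4. Implementation

### 4.1 Diagrams

Let $\Delta=(-D^2+m^2)^{-1}$ and $\mathcal S=(\not{D}+m)^{-1}$ be the propagators in the background $A$, and let $Y^k=y^{k\chi}P_\chi$. The two-loop effective action is

$$
\Gamma_2=\frac18\int\lambda_{i\bar ik\bar k}\Delta_i\Delta_k-\frac1{12}\iint\lambda_{i\bar k\bar l}\lambda_{\bar ikl}\,\Delta_i\Delta_k\Delta_l+\frac14\iint{\rm tr}\big[Y^l\mathcal S\,Y^{\bar l}\mathcal S\big]\Delta_l .
$$

Under a position-dependent shift $\phi_h\to\phi_h+\varphi$,

$$
\delta\Delta_{ij}=-\Delta_i\lambda_{h\bar ij}\varphi\,\Delta_j,\qquad \delta\mathcal S=-\mathcal S\,Y^h\varphi\,\mathcal S,\qquad \delta\lambda_{ijk}=\lambda_{hijk}\varphi .
$$

The terms linear in $\varphi$ are the five structures of Eq. (10), with the coefficients shown there. It remains to extract the part of each that is bilinear in the gauge fields.

### 4.2 Scalar lines

Take $A=\sum_{n=1,2}\varepsilon_ne^{ik_n\cdot\xi}$ with $k_n^2=k_n\cdot\varepsilon_n=0$ and $2k_1\cdot k_2=-s$. For equal helicities, a common reference spinor gives $\varepsilon_1\cdot\varepsilon_2=0$. The bilinear part of $F_{\mu\nu}F_{\mu\nu}$ at the origin is then

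$$
\Omega=4(\varepsilon_1\cdot k_2)(\varepsilon_2\cdot k_1).
$$

Write each propagator as $\int dt\,e^{-tm^2}$ times an integral over paths $\xi(\tau)$ with weight $\exp(-\frac14\int\dot\xi^2d\tau+iq\int A\cdot d\xi)$. Fix vertex $0$ at the origin.

The paths form a Gaussian field on the graph, with normalization $(4\pi)^{-d}U^{-d/2}$ and covariance $2\delta_{\mu\nu}G(P,P')$ [11]. If the edges are regarded as resistors $t_e$, then $G$ is the potential at $P$ when a unit current enters at $P'$ and leaves at $0$.

Eq. (3) is this potential. It is continuous and piecewise linear, and it vanishes at $0$. Its slope in $\tau=ut_e$ jumps by $-1$ at $P'$. Current is conserved at $x$ and $y$ because $r/t_3+r/t_4=1$.

Plane waves inserted at $P_1$ and $P_2$ produce the factor $e^{sG(P_1,P_2)}$. They also shift the mean of $\frac12\dot\xi(P)$ to $i\sum_nk_n\,\partial_\tau G(P,P_n)$. The direct contraction of the two gauge vertices vanishes, since $\varepsilon_1\cdot\varepsilon_2=0$. The bilinear term is therefore

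$$
i^2\iint q\,d\tau_1\;q'd\tau_2\,(2i\,\varepsilon_1\!\cdot\!k_2\,\partial_1G)(2i\,\varepsilon_2\!\cdot\!k_1\,\partial_2G)\,e^{sG}=\Omega\,N_T .
$$

This gives $T$, and contracting edge 1 gives $S_2$.

The same formula on a single loop gives $q^2f(m^2)$ for the bilinear part of $\Delta$ at coinciding points. The linear part vanishes. In the figure-eight graph both gauge bosons therefore attach to the same loop. Together with $\Delta_1\Delta_2=(\Delta_2-\Delta_1)/(m_1^2-m_2^2)$, this yields Eq. (9).

### 4.3 Fermion traces

We use

$$
\mathcal S=(m-\not{D})\tilde\Delta,\qquad \tilde\Delta=(-D^2+m^2-\mathcal F)^{-1},\qquad \mathcal F=-\tfrac{iq}2\gamma^{\mu\nu}F_{\mu\nu},
$$

where $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. The operator $\not{D}$ commutes with $\tilde\Delta$. A line between vertices of equal chirality gives $m\tilde\Delta$, and a line between opposite chiralities gives $-\not{D}\tilde\Delta$.

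Gauge boson $n$ contributes $\mathcal F_n=q\not{k}_n\not{\varepsilon}_n$ times its plane wave. Since $\mathcal FP_+=0$, insertions of $\mathcal F$ occur only in traces with $P_-$. There,

$$
{\rm tr}\,\mathcal F_n=0,\qquad {\rm tr}[\mathcal F_1\mathcal F_2]=qq'\,\Omega .
$$

**All chiralities equal.** The trace is the product of the masses times $2T$. For $P_-$ there is in addition the term with two insertions of $\mathcal F$, which is $\Sigma$ or $\Sigma'$. This gives $H_{+++}$, $H_{---}$, $H'_{++}$ and $H'_{--}$.

**Chiralities not all equal.** In a loop with three vertices, exactly one vertex $V$ differs from the other two. In a loop with two vertices, we choose $V$ to be the one with chirality $-$. In both cases we move the two factors $\not{D}$ next to $V$. They form $\gamma^\mu\gamma^\nu D_\mu\phi D_\nu$, where $\phi$ is the scalar line or the field $\varphi$ attached at $V$.

Without insertions of $\mathcal F$, the trace gives

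$$
2D_\mu\phi D_\mu=D^2\phi+\phi D^2-(D^2\phi).\tag{13}
$$

On a propagator, $D^2\Delta=m^2\Delta-1$, and the second term contracts the edge. On the external field, $\partial^2\varphi=s\varphi$. Contracting edge $1,2,3,4$ turns $T$ into $S_2,S_1,E_4,E_3$ respectively. Eq. (13) therefore produces $T_0$, $T_x$ and $H'_{-+}$.

If $V$ has chirality $-$, the remaining projector is $P_+$ and there is nothing more. If $V$ has chirality $+$, there are also terms containing $\mathcal F$. These are $Z_0$ and $Z_x$, computed below. The case $V=y$ follows by reversing the loop, which exchanges edges 1 and 2.

**Treatment of $\gamma_5$.** These steps use an anticommuting $\gamma_5$. By rotational invariance, the extra-dimensional components of the two derivatives enter only through $\delta_{\mu\nu}$. The remaining trace is four-dimensional.

Another starting point for the trace changes it by evanescent terms containing $\mathcal F$, which could survive only against a subloop pole. By Section 3.1, such poles come only from the fermion self-energy and the Yukawa vertex. Both are open fermion lines, inside which we have anticommuted $\gamma_5$. Their poles are thus removed by the usual counterterms, and no ambiguity remains.

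### 4.4 Spin terms with two derivatives

Since $[-D^2,\xi_\mu]=-2D_\mu$, the operator $D_\mu$ is represented in the path integral by $-\frac12\dot\xi_\mu$. Let $\pi$ be $\frac12\dot\xi$ just after $V$ on the fermion loop, and let $\pi'$ be $\frac12\dot\xi$ just before $V$.

Let $\alpha(P)$ and $\beta(P)$ be the derivatives of $G(\cdot,P)$ at these two places. Let $-K$ be the mixed second derivative of $G$ between them. Writing $\alpha_n=\alpha(P_n)$ and $\beta_n=\beta(P_n)$, we have

$$
\langle\pi_\mu\pi'_\nu\rangle=-(\alpha_1k_1+\alpha_2k_2)_\mu(\beta_1k_1+\beta_2k_2)_\nu-\tfrac12K\delta_{\mu\nu}.\tag{14}
$$

**Two insertions of $\mathcal F$.** Let $P_1$ be the earlier point. We contract Eq. (14) with ${\rm tr}[\gamma^\mu\gamma^\nu\mathcal F_2\mathcal F_1]$ and use $\not{k}_2\mathcal F_2=0=\mathcal F_1\not{k}_1$. The result is

$$
qq'\,\Omega\left[s\,\alpha_2\beta_1-\tfrac d2K\right].
$$

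Adding the other ordering gives the first term of Eq. (5).

**One insertion of $\mathcal F$.** Let this be $\mathcal F_1$, so that boson 2 enters through $iq'\varepsilon_2\cdot d\xi$ on any edge. The trace is

$$
{\rm tr}[\gamma^\mu\gamma^\nu\mathcal F_1]=4q\,(\varepsilon_1^\mu k_1^\nu-k_1^\mu\varepsilon_1^\nu).
$$

It annihilates Eq. (14), so $\varepsilon_2\cdot d\xi$ must be contracted with $\pi$ or $\pi'$. These contractions are $\varepsilon_{2\mu}\,d\alpha$ and $\varepsilon_{2\nu}\,d\beta$. In the mean of the other factor only $k_2$ survives. We obtain

$$
-qq'\,\Omega\,(\alpha\,d\beta-\beta\,d\alpha)\quad\text{at }P_2 .
$$

The term with $\mathcal F_2$ is equal. Their sum is the second term of Eq. (5), with

$$
d\omega=q_e\,(\alpha\,d\beta-\beta\,d\alpha).
$$

Differentiating Eq. (3) gives the values in Eqs. (6) and (7). The functions $\alpha$ and $\beta$ jump by one when $P$ passes the positions of $\pi$ and $\pi'$, respectively. These jumps represent the gauge fields inside the two covariant derivatives.

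For $V=0$ they do not contribute, because the other function vanishes there. For $V=x$ they add $[q_1\alpha(x)-q_3\beta(x)]\,\delta_x$, with $\alpha(x)=-z_3t_1/L$ and $\beta(x)=1-t_1/L$. This is the last term of Eq. (7).

Together with Section 3, this proves part (i).

### 4.5 Thresholds

Integrating over the overall scale replaces $e^{-M^2+sG}$ by $(M^2-sG)^{-\nu}$ and restricts the $t_e$ to the simplex $\sum t_e=1$. Here $\nu=1$ or $2$, as fixed by the dimension of each term. We show that

$$
0\le G(P,P')\le M^2/s_0 ,\tag{15}
$$

by a network argument of the kind used in Ref. [16].

The lower bound is the maximum principle. For the upper bound, give each segment of edge $e$ the capacity $m_e$. By the max-flow min-cut theorem, there is a flow $j$ of strength $\sqrt{s_0}$ from $0$ to $\{P,P'\}$ with $|j|\le m_e$. Let a fraction $p$ of it end at $P$.

The electrical flow with the same sources minimizes the dissipation. Hence

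$$
M^2\ge\int j^2\,d\tau\ge s_0\left[p^2G(P,P)+2p(1-p)G(P,P')+(1-p)^2G(P',P')\right].
$$

By the maximum principle, $G(P,P)$ and $G(P',P')$ are both at least $G(P,P')$. This proves Eq. (15). Setting $t_e=0$ for $e\in\gamma$ gives the same bound for the subtraction terms.

It follows that

$$
|M^2-sG|\ge M^2\min_{0\le b\le1/s_0}|1-sb| .
$$

The right-hand side is positive for $s\notin[s_0,\infty)$, locally uniformly in $s$. The cancellations of Section 3.1 hold for $s<s_0$ and extend by analyticity. This proves part (ii).

### 4.6 Integration over the positions of the gauge bosons

Split the $(u,u')$ integrals into squares and triangles according to the edges and the ordering of the two points. On each cell, $G$ and the prefactor are affine in $u$ and in $u'$ separately.

For $t_e>0$, the coefficient $k$ of $uu'$ in $G$ is nonzero. Shifted variables $v,v'$ therefore bring $G$ to the form $G_*+k\,vv'$. For ${\rm Im}\,s\ne0$ define the elementary function

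$$
\Lambda_\nu(b)=\int_0^b\frac{db'}{[M^2-s(G_*+kb')]^\nu}.
$$

Green's theorem gives

$$
\iint\frac{dv\,dv'\;\{1,\ v,\ v'\}}{(M^2-sG)^\nu}=\oint\Big\{-\frac{dv}{v},\ -dv,\ dv'\Big\}\,\Lambda_\nu(vv').\tag{16}
$$

A prefactor $vv'$ is removed with $sk\,vv'=(M^2-sG_*)-(M^2-sG)$.

On each side of a cell, $vv'$ is a polynomial of degree at most two, and $\Lambda_\nu$ is rational or logarithmic. The boundary integrals are therefore logarithms and dilogarithms. The $\delta_x$ term is a single integral with a linear denominator, and the subtraction terms are again of the form (16).

Only the simplex of the $t_e$ remains. It has dimension three, or two for $S_2$. This proves part (iii). $\square$

## 5. Comparison with existing results

### 5.1 One-loop order

For a Dirac fermion with a scalar coupling, Eq. (2) is proportional to

$$
m^2(4f+g)=\frac1\tau\Big[1+\Big(1-\frac1\tau\Big)\arcsin^2\!\sqrt\tau\Big],\qquad\tau=\frac{s}{4m^2}.
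$$

For a pseudoscalar coupling it is proportional to $m^2g=\tau^{-1}\arcsin^2\!\sqrt\tau$. These are the functions used in Ref. [1].

### 5.2 Low-energy theorem

Let a Dirac fermion of mass $m$ exchange a massless neutral scalar with coupling $y$, and let $\phi_h$ couple only to the fermion. The integrals remain convergent for $m_4=q_4=0$, because the kernels stay bounded as $t_4\to\infty$.

Set $q=1$ and $\ell=a+t_3$. At $s=0$,

$$
N_T=-\frac{a^2+t_3^2}{12}-\frac{ar\ell}{6L},\qquad N_\Sigma=\ell^2,\qquad N_0=2\ell-\frac{2\ell^2}{L},\qquad N_x=0 .
$$

With $dt_4/U^2=dz_3/(t_3L^2)$, all integrals are elementary. For $m=\mu=1$ they give

$$
T=-\tfrac18,\qquad S_1=S_2=-\tfrac1{12},\qquad E_3=\tfrac1{12},\qquad E_4=0,\qquad\Sigma=2,\qquad Z_0=Z_x=0 .
$$

Thus $T_0=T_x=-\frac1{12}$. The four functions $H$ with $\chi_x=\chi_y$ sum to $\frac43$, and the other four sum to $-\frac13$.

For a scalar $\phi_h$, the correction relative to one loop is $\frac32(\pm\frac43-\frac13)\kappa y^2$. It equals $\frac32\kappa y^2$ for scalar exchange and $-\frac52\kappa y^2$ for pseudoscalar exchange.

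The low-energy theorem and renormalization-group invariance predict this correction to be $\beta_2/\beta_1+d\ln m/d\ln\mu$. The ratio of the two- and one-loop terms of the gauge beta function is $\beta_2/\beta_1=-\frac32\kappa y^2$ [17]. The self-energy gives $d\ln m/d\ln\mu=3\kappa y^2$ and $-\kappa y^2$ in the two cases.

Both values agree with ours. The agreement requires the finite term in Eq. (8).

### 5.3 A check at nonzero momentum

The function $H'_{+-}$ can be computed in two ways. Choosing $V=y$ gives Eq. (11), with no spin term. Choosing $V=x$ gives a spin term, namely Eq. (5) for the fermion loop $(34)$. Equality for all masses requires that this kernel be $(\partial_{t_1}-\partial_{t_2})N_T$.

We evaluated both expressions separately through first order in $s$, for $q_3=-q_4=1$ and $t_3=t_4$. Both give

$$
s\,\frac{r^2\,(t_1-t_2)(4t_1+4t_2+r)}{3L^2}.
$$

This tests both terms of Eq. (5), including the point mass.

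### 5.4 A correction beyond the low-energy theorem

Eq. (7) implies $\int d\omega=-K\int d\sigma$. Hence $Z_x=0$ at $s=0$, for all masses and charges.

Now let $\phi_h$ be a pseudoscalar in the setting of Section 5.2, and let the fermion exchange both a scalar and a pseudoscalar with equal couplings $y$. The terms with $\chi_x=\chi_y$ cancel, and the relative correction is $4\kappa y^2Z_x/g$. It vanishes at $s=0$, as the Adler–Bardeen theorem [18] requires. The whole correction is therefore invisible to the low-energy theorem.

At first order in $s$, averaging Eq. (5) over $t_1$ at fixed $a$ gives

$$
\bar N_x=\frac{s}{12}\,\frac{z_3\ell^3+z_4\,a\,t_3^2}{L},\qquad a\int_0^\infty\frac{dt_4}{U^2}\,\bar N_x=\frac{s}{24}\Big(\frac{\ell}{t_3}+\frac{t_3}{\ell}\Big).
$$

Integrating over $a$ and $t_3$ with the subtraction (12), we find

$$
\frac{\kappa\,\mathcal C^{(2)}}{\mathcal C^{(1)}}=\frac{y^2}{16\pi^2}\,\frac{s}{6m^2}\Big(3+\ln\frac{\mu^2}{m^2}\Big)+O(s^2).\tag{17}
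$$

The logarithm cancels the running $d\ln m/d\ln\mu=2\kappa y^2$ in the one-loop factor $m^2g=1+s/(12m^2)+\dots$, which is a further check.

## 6. Limitations and future extensions

- Diagrams with internal electroweak or other massive gauge bosons are not included. The numerical Ward-identity violation reported in Ref. [1] arises from the $W$ loop and is not addressed here.
- Gluon exchange and, for $\Phi\to gg$, real radiation must be added from Ref. [3]. Gluino exchange is a Yukawa interaction and is included.
- The theorem assumes positive masses. We have not analysed the limit of massless charged lines, such as Goldstone bosons in the strict gaugeless limit.
- The decay $\Phi\to\gamma Z$ is not covered.
- A general result in terms of polylogarithms alone should not be expected. The crossed graph in $\Sigma'$ is elliptic already for $m_1=m_2=0$ and $m_3=m_4$ [19].
- The formulas have not been implemented in a program or compared numerically with Refs. [4–6]. All checks above are analytic.

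## 7. Conclusions

Eq. (10) gives the two-loop Yukawa and scalar corrections to $\Phi\to\gamma\gamma$ and $\Phi\to gg$ in a general renormalizable model, for arbitrary masses, mixings and phases. It goes one order beyond the BSM treatment of FlexibleDecay. Unlike earlier exact-mass calculations it is not tied to a model, and unlike results based on the low-energy theorem it applies to heavy scalars. Its only model-dependent inputs are the masses, charges and vertices that a spectrum generator already provides.

## Appendix A. The self-energy limit of $N_x$

As $t_3,t_4\to0$, Eq. (7) gives $\alpha\to z_3\beta$, $K\to z_3/a$ and $d\omega\to-z_3q_1\delta_x$. In units with $a=1$, we obtain $N_x\to z_3q_1^2W$, where

$$
W=\iint dX\,dX'\,\big[s\,\beta(X)\beta(X')-2\big]\,e^{sG}+2\int dX\,e^{sG(X,t_1)} .
$$

Since $\partial_{t_1}\beta=-\delta(X-t_1)$ and $\partial_{t_1}G(X,t_1)=\beta(X)$, the derivative $\partial_{t_1}W$ vanishes. We may therefore set $t_1=0$, where

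$$
W=2+2\int_\triangle\big[s(1-u)v-2\big]e^{suv}.
$$

Let $I=\int_0^1dv\,e^{sv(1-v)}$. Integrating over $u$ gives

$$
\int_\triangle sv\,e^{suv}=I-1,\qquad\int_\triangle(1+suv)\,e^{suv}=\frac I2 .
$$

Hence $W=2s\int_\triangle uv\,e^{suv}=-s\,w(1)$. This is the last entry of the table in Section 3.1.
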